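# Unions of two elliptic scrolls and Calabi-Yau threefolds in all degrees

Claude

*Autonomous unpublished manuscript*

1. Introduction.
2. Numerical possibilities and degenerate Calabi-Yau 3-folds.
3. Normal bundles of the abelian surface.
4. Smooth Calabi-Yau 3-folds.
5. Heisenberg symmetry and nodal Calabi-Yau 3-folds.
6. Elliptic scrolls in $\mathbf P^{n-1}$ and their equations.
7. Conclusion.

## 1. Introduction

If an abelian surface $A\subset\mathbf P^{n-1}$ is fibred in plane cubic curves, the planes of these cubics sweep out a scroll over an elliptic curve. Two such fibrations give two scrolls $X_1$ and $X_2$, and their union $Y$ is a degenerate Calabi-Yau 3-fold. Hulek and Ranestad [HR] found linearly normal surfaces of this kind in the degrees $d=2n=10,12,14,16,18$. For the general one of degree 12 they proved, by bilinkage and with computer calculations, that $Y$ is a degeneration of irreducible non-normal Calabi-Yau 3-folds singular along six lines [HR, Theorem 8.3].

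They asked whether there is such a degeneration with Heisenberg symmetry and a pencil of abelian surfaces. They also asked for the Hodge numbers and the Kähler cone of the normalizations, and for a description of the cases $d=14,16,18$ [HR, Problems 1.1–1.3].

We extend their theorem to every surface in every degree, and we answer these questions. In place of liaison we use the deformation theory of the normal crossing 3-fold $Z$ obtained by gluing the two $\mathbf P^2$-bundles along $A$. This 3-fold is defined even when the polarization is not very ample, so that $n$ can take any value from 1 to 9.

In section 2 we construct $Z$ and compute its cohomology. In section 3 we study the two normal bundles of $A$ in $Z$. In section 4 we show that the deformations of $Z$ are unobstructed, smooth $Z$, and find the invariants of the smoothing. In section 5 we deform the pair $A\subset Z$ together with its Heisenberg symmetry. Section 6 carries the results over to $\mathbf P^{n-1}$. The last section contains the proofs of the two main theorems.

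**Theorem 7.1.** *Let $A\subset\mathbf P^{n-1}$ be any linearly normal abelian surface with two plane cubic curve fibrations, and let $Y=X_1\cup X_2$.*

*(i) $Y$ is a degeneration of irreducible 3-folds $Y_t$ of degree $d=2n$ whose normalizations are smooth simply connected Calabi-Yau 3-folds, as in Table 1. For $d\le16$ the hyperplane class generates the Picard group of the normalization.*

*(ii) $Y$ is also a degeneration of irreducible Heisenberg invariant 3-folds whose normalizations are Calabi-Yau 3-folds with $n^2$ nodes and no other singularities. They contain a pencil of abelian surfaces with the polarization type of $A$, one of which specializes to $A$.*

*(iii) If $d=12$, every small deformation of $Y$ in $\mathbf P^5$ is non-normal along six disjoint lines. If it has no other singularities, its normalization is as in (i).*

Table 1. The Hodge numbers are those of the normalization.

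| $d$ | $Y_t$ | $h^{1,1}$ | $h^{2,1}$ |
|---|---|---|---|
| 10 | non-normal hypersurface in $\mathbf P^4$ | 1 | 26 |
| 12 | singular precisely along six disjoint lines in $\mathbf P^5$ | 1 | 37 |
| 14 | smooth, defined by the $6\times6$ Pfaffians of a skew $7\times7$ matrix of linear forms | 1 | 50 |
| 16 | smooth complete intersection of four quadrics | 1 | 65 |
| 18 | smooth divisor of type $(3,3)$ in $\mathbf P^2\times\mathbf P^2$ | 2 | 83 |

**Theorem 7.2.** *The 3-fold $Z$ has a smoothing if and only if $n\ge2$. For $2\le n\le8$ its smoothings are simply connected Calabi-Yau 3-folds with*
$$\operatorname{Pic}=\mathbf ZH,\qquad H^3=2n,\qquad c_2\cdot H=8n,\qquad h^{2,1}=n^2+1.$$

For $d=12$, Theorem 7.1 (ii) solves Problem 1.1 of [HR]. Part (iii) shows that the 3-folds of their Theorem 8.3 have normalizations with $b_2=1$ and $b_3=76$, so the Kähler cone is a ray. Their Problem 1.2 also concerns bilinked 3-folds of degrees 10, 11 and 13, which we do not treat.

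Smoothing normal crossing varieties goes back to Friedman [Fr] and to Kawamata and Namikawa [KN]; see Lee [Le] for the computation of invariants. The theorem of [KN] does not apply to $Z$, which has irregular components and is not $d$-semistable. The theorem of Felten, Filip and Ruddat [FFR, Theorem 1.1] gives an abstract smoothing whenever $\mathcal T^1_Z$ is globally generated. We argue directly, since we also need unobstructedness and equivariant deformations of the pair $A\subset Z$. Zahariuc [Za] glued blown-up $\mathbf P^2$-bundles along an abelian surface in a similar way, starting from non-ample line bundles, and left their smoothability open.

The 3-folds of degrees 14, 16 and 18 in Table 1 are well known, and the smoothing in degree 18 is [HR, Remark 2.2]. For their nodal Heisenberg invariant members see Gross and Popescu [GP], who attribute the Pfaffian case to Aure and Ranestad, and Schoen [Sc]. Degenerations in the $(1,7)$ case are studied by Melliez and Ranestad [MR].

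For $n=5$ we obtain two different families, with Brauer groups $0$ and $\mathbf Z/2$. Both have the numerical invariants of the double quintic symmetroids of Hosono and Takagi [HT]. To our knowledge the first of these families is new, and so are the families with $n=2,3,4$. For $n=1$, section 5 gives Calabi-Yau 3-folds fibred in principally polarized abelian surfaces. A fibration of this kind also appears in the preprint [SO]; we have not compared the two.

Two problems remain.

**Problem 1.1.** Find equations for the Calabi-Yau 3-folds of Theorem 7.2 when $n=2,3,4$.

**Problem 1.2.** Describe the Kähler cones of the small resolutions in Proposition 5.3.

The ground field is $\mathbf C$. A Calabi-Yau 3-fold is a connected projective Gorenstein 3-fold with trivial dualizing sheaf and $h^1(\mathcal O)=h^2(\mathcal O)=0$. A deformation is a flat family over a disc $\Delta$, which we shrink freely. We call $Y$ a degeneration of $Y_t$ if the $Y_t$ form a flat family of subschemes whose special fibre is the reduced scheme $Y$.

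## 2. Numerical possibilities and degenerate Calabi-Yau 3-folds

Let $A$ be an abelian surface and $L$ an ample line bundle with $L^2=2n$. Let $E_1\ne E_2$ be elliptic curves through the origin with $L\cdot E_i=3$. The first lemma is the computation of [HR, section 2], with no generality assumption.

**Lemma 2.1.** *We have $n\,(E_1\cdot E_2)\le9$. If $L$ is very ample, then $E_1\cdot E_2=1$ and $5\le n\le9$. Every $n=1,\dots,9$ occurs with $E_1\cdot E_2=1$.*

*Proof.* Put $k=E_1\cdot E_2$. The class $kL-3E_1-3E_2$ is orthogonal to $E_1+E_2$ and has square $2k(kn-9)$. So $kn\le9$ by the Hodge index theorem. If $L$ is very ample, then $n\ge5$, because $\mathbf P^3$ contains no abelian surface. Hence $k=1$.

For existence, let $\Gamma\subset E_1\times E_2$ be the graph of a homomorphism of degree $9-n$, and take $L=2E_1+(n-6)E_2+\Gamma$. ∎

From now on $A=E_1\times E_2$. The case $n=9$ is elementary and is treated in section 7. **Until then we assume $n\le8$.**

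The class $L-3E_1-3E_2$ is the Künneth component of $L$ in $H^1(E_1)\otimes H^1(E_2)$. It corresponds to an isogeny $\psi:E_1\to E_2$ of degree $9-n$. In particular $L,E_1,E_2$ are linearly independent. Let $c$ be the largest integer dividing $\psi$. Then $c=1$, except that $c=2$ also occurs for $n=1$ and $n=5$.

Since $L\cdot E_i=3$ and $n\le 8$, the class $L$ is primitive, so it has type $(1,n)$. Let $K\cong(\mathbf Z/n)^2$ be the group of translations preserving $L$. The Heisenberg group is a finite central extension of $K$ which acts on $L$.

Let $p_i:A\to B_i=A/E_i$ be the projection. The bundle $\mathcal E_i=p_{i*}L$ has rank 3 and degree $n$, and $A$ embeds in $V_i=\mathbf P(\mathcal E_i)$ as a family of plane cubics. On $V_i$ we write $H$ for the tautological class and $f_i$ for the class of a plane. They restrict to $L$ and $E_i$ on $A$. Put
$$N_i=N_{A/V_i},\qquad N=N_1\otimes N_2 .$$

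**Lemma 2.2.** *The surface $A$ is a nef anticanonical divisor on $V_i$, and $H$ is ample. Moreover $N_i\equiv3L-nE_i$, and for $i\ne j$*
$$N_i^2=0,\qquad N_1\cdot N_2=n^2,\qquad N_i\cdot E_i=9,\qquad N_i\cdot E_j=9-n .$$
*In particular $N$ is ample and $h^0(N)=n^2$.*

*Proof.* The bundle $\omega_{V_i}(A)$ is trivial on the planes, so it is pulled back from $B_i$. It is trivial on $A$ by adjunction, and $p_i$ has connected fibres, so it is trivial. Thus $A\equiv3H-nf_i$, which gives the intersection numbers.

The class $N_i$ has square zero and $N_i\cdot L=3n>0$, so it is nef on $A$. Therefore $A$ is nef on $V_i$. Finally $H$ lies strictly between the nef class $H-\frac n3f_i$ and the ample class $H+af_i$, $a\gg0$. ∎

Let $Z=V_1\cup_AV_2$ be the transversal union. Near a point of $A$ we use coordinates $x,y,z,w$ with
$$Z=\{xy=0\},\qquad V_1=\{y=0\},\qquad V_2=\{x=0\}.$$
The tautological bundles glue to an ample line bundle $H$ on $Z$. The group $K$ acts on $Z$, and the Heisenberg group acts on $H$.

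**Proposition 2.3** (cf. [HR, Proposition 3.5])**.** *$Z$ is a Calabi-Yau 3-fold. For $k\ge1$ the higher cohomology of $kH$ vanishes, and*
$$h^0(Z,kH)=\frac{n(k^3+2k)}3 .$$
*Restriction gives an isomorphism $H^0(Z,H)\cong H^0(A,L)$.*

*Proof.* The dualizing sheaf is trivial on both components and $A$ is connected, so it is trivial. The map $H^1(\mathcal O_{V_1})\oplus H^1(\mathcal O_{V_2})\to H^1(\mathcal O_A)$ is an isomorphism, and $H^2(\mathcal O_{V_i})=0$. So $h^1(\mathcal O_Z)=h^2(\mathcal O_Z)=0$ by the Mayer-Vietoris sequence.

Now twist the sequence $0\to\omega_{V_1}\to\mathcal O_Z\to\mathcal O_{V_2}\to0$ by $kH$. By Lemma 2.2 and Kodaira vanishing the outer terms have no higher cohomology. They have $n\binom k3$ and $n\binom{k+2}3$ sections. For $k=1$ we get $H^0(Z,H)=H^0(\mathcal E_2)=H^0(A,L)$. ∎

Let $\bar\Omega$ be the quotient of $\Omega_Z$ by its torsion, which is generated locally by $x\,dy$. There are standard exact sequences [Fr]
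$$0\to N^{-1}\to\Omega_Z\to\bar\Omega\to0,\qquad 0\to\bar\Omega\to\Omega_{V_1}\oplus\Omega_{V_2}\to\Omega_A\to0,$$
and a canonical isomorphism $\mathcal T^1_Z=\mathcal Ext^1(\Omega_Z,\mathcal O_Z)\cong N$.

**Lemma 2.4.** *The numbers $h^q(\Omega_Z)$ for $q=0,1,2,3$ are $0,\ 1,\ n^2+1,\ 0$. The space $H^1(\Omega_Z)$ is spanned by $c_1(H)$, and the map $H^2(N^{-1})\to H^2(\Omega_Z)$ is injective.*

*Proof.* Consider the maps $H^q(\Omega_{V_1})\oplus H^q(\Omega_{V_2})\to H^q(\Omega_A)$. For $q=0$ the map is an isomorphism. For $q=1$ both sides have dimension 4, and the image is spanned by $L,E_1,E_2$, so the rank is 3. For $q=2$ we have $H^2(\Omega_{V_i})=c_1(H)\cup H^1(\mathcal O_{V_i})$, so the map is an isomorphism by hard Lefschetz on $A$. For $q=3$ both sides vanish.

Thus the numbers $h^q(\bar\Omega)$ are $0,1,1,0$. The space $H^1(\bar\Omega)$ is spanned by the image of $c_1(H)$, so $H^1(\Omega_Z)\to H^1(\bar\Omega)$ is onto. The only cohomology of $N^{-1}$ is $H^2$, of dimension $n^2$, and the lemma follows. ∎

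## 3. Normal bundles of the abelian surface

The bundles $N_i$ are $K$-linearized. Compose restriction to $A$ with the connecting maps of the sequence
$$0\to N_2^{-1}\to\Omega_{V_2}|_A\to\Omega_A\to0 .\tag{1}$$
Since $K$ acts trivially on $H^q(\Omega_A)$, we obtain maps
$$\delta^q:H^q(V_1,\Omega_{V_1})\to H^{q+1}(A,N_2^{-1})^K .$$

**Lemma 3.1.** *(i) Each $N_i$ has a $K$-invariant section $s_i$ with smooth zero divisor $C_i$. The curves $C_1$ and $C_2$ meet transversally in $n^2$ points, and $s_1s_2$ spans $H^0(N)^K$.*

*(ii) The map $\delta^0$ is an isomorphism, and $\delta^1\ne0$. The same holds with the indices 1 and 2 interchanged.*

*Proof.* Let $\eta\in H^0(\Omega_{V_1})$ and $\bar\eta\in H^1(\mathcal O_{V_1})$ be generators. Both are pulled back from $B_1$.

We claim that $\delta^0(\eta)\ne0$. Otherwise $\eta|_A$ lifts to a section of $\Omega_{V_2}|_A$. The curve $E_2$ lies in a plane of $V_2$, and the nonzero form $\eta|_{E_2}$ would then lift to a section of $\Omega_{\mathbf P^2}|_{E_2}$. But this bundle has no sections, by the Euler sequence.

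The bundle $N_i$ descends to a nef bundle $\bar N_i$ on $A/K$, with $\bar N_i^2=0$ and $\bar N_1\cdot\bar N_2=1$. Hence $\bar N_i$ is numerically equivalent to an elliptic curve $D_i$, and $A/K=D_1\times D_2$. We may write $\bar N_2=\mathcal O(o)\boxtimes\mathcal P$ with $o\in D_1$ and $\mathcal P\in\operatorname{Pic}^0D_2$. Then
$$H^{q+1}(A,N_2^{-1})^K=H^1(D_1,\mathcal O(-o))\otimes H^q(D_2,\mathcal P^{-1}).\tag{2}$$
By the claim this space is nonzero for $q=0$. So $\mathcal P$ is trivial, and $\delta^0$ is an isomorphism. Thus $\bar N_2$ is the bundle of a translate of $D_2$, and by symmetry $\bar N_1$ is the bundle of a translate of $D_1$. Their product is a principal polarization. Pulling back to $A$ gives (i).

By (2), cup product with $\bar\eta$ maps $H^1(N_2^{-1})^K$ isomorphically to $H^2(N_2^{-1})^K$ as soon as $\bar\eta|_{C_2}\ne0$. This holds because $C_2\to B_1$ has degree $N_2\cdot E_1=9-n>0$. Therefore $\delta^1(\eta\cup\bar\eta)=\pm\delta^0(\eta)\cup\bar\eta\ne0$. ∎

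**Lemma 3.2.** *Let $G\subsetneq K$ be a subgroup with $G\cap E_1=G\cap E_2=0$. Then $N$ has a $G$-invariant section with smooth zero divisor. For $n\ge2$ this applies to $G=0$.*

*Proof.* Let $N_i'$ be the descent of $N_i$ to $A/G$, and put $m=N_1'\cdot N_2'=n^2/|G|\ge2$. An ample line bundle of square at least 4 on an abelian surface has a smooth member unless it has degree 1 on some elliptic curve [BL, section 10.1].

Suppose that $D$ is such a curve for $N_1'+N_2'$, say with $D\cdot N_1'=0$ and $D\cdot N_2'=1$. Then $N_1'\equiv mD$ by the Hodge index theorem. So $m$ divides $N_1\cdot E_1=9$ and $N_1\cdot E_2=9-n$. This forces $m=3$ and $n\in\{3,6\}$, and the pullback of $D$ has class $L-\frac n3E_1$.

The group $G$ preserves this pullback and $L$, so it preserves $\mathcal O_A(\frac n3E_1)$. This means that $\frac n3G\subset E_1\cap G=0$. But $\frac n3\le2$, while $|G|=n^2/3$ is divisible by 3. This is a contradiction. ∎

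## 4. Smooth Calabi-Yau 3-folds

Embed $Z$ in a projective space $P$ by a large multiple of $H$. The group $K$ acts on $P$. Let $\mathcal N$ be the normal bundle of $Z$, and let $\mathcal H$ be the Hilbert scheme of $P$.

By Proposition 2.3 the bundle $H$ extends uniquely to any deformation $Z_t$ of $Z$, and the sections of its positive multiples extend. So every deformation of $Z$ comes from $\mathcal H$. The generator of $\omega_Z$ also extends, so every $Z_t$ is a Calabi-Yau 3-fold.

**Proposition 4.1.** *The scheme $\mathcal H$ is smooth at $[Z]$, and the natural map $H^0(\mathcal N)\to H^0(\mathcal T^1_Z)=H^0(N)$ is surjective.*

*Proof.* Since $Z$ is a reduced local complete intersection, the sequence
$$0\to\mathcal N^*\to\Omega_P|_Z\to\Omega_Z\to0\tag{3}$$
is exact. By Proposition 2.3, Serre duality and the Euler sequence, $H^1(\Omega_P|_Z)=\mathbf C$ and $H^2(\Omega_P|_Z)=0$. The first of these spaces maps onto $H^1(\Omega_Z)$ by Lemma 2.4. Hence $H^1(\mathcal N)=H^2(\mathcal N^*)^*=0$, and $\mathcal H$ is smooth at $[Z]$.

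The map $H^0(\mathcal N)\to\operatorname{Ext}^1(\Omega_Z,\mathcal O_Z)$ is onto, since the next term is dual to $H^2(\Omega_P|_Z)$. Locally $\bar\Omega\cong\mathcal O_{V_1}\oplus\mathcal O_{V_2}\oplus\mathcal O_Z^2$ is a maximal Cohen-Macaulay module. So $\mathcal T^1_Z\to\mathcal Ext^1(N^{-1},\mathcal O_Z)$ is an isomorphism. As $\mathcal Hom(N^{-1},\mathcal O_Z)=0$, we get $H^0(\mathcal T^1_Z)=\operatorname{Ext}^1(N^{-1},\mathcal O_Z)$.

The map $\operatorname{Ext}^1(\Omega_Z,\mathcal O_Z)\to H^0(\mathcal T^1_Z)$ is therefore dual to $H^2(N^{-1})\to H^2(\Omega_Z)$. It is surjective by Lemma 2.4. ∎

**Lemma 4.2.** *Suppose that a deformation of $Z$ has the equation $xy=t^k\sigma(x,y,z,w,t)$ near $a\in A$, with $k\ge1$. If $\sigma|_A$ or its differential is nonzero at $a$, then the fibres with $t\ne0$ are smooth near $a$.*

*Proof.* At a singular point of such a fibre we have $\sigma_z=\sigma_w=0$, $y=t^k\sigma_x$ and $x=t^k\sigma_y$. Hence $\sigma=t^k\sigma_x\sigma_y$. If these points accumulate at $a$, then $\sigma=\sigma_z=\sigma_w=0$ at $a$. ∎

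**Proposition 4.3.** *For $G$ as in Lemma 3.2, the 3-fold $Z$ has a $G$-equivariant smoothing. In particular $Z$ has a smoothing when $n\ge2$.*

*Proof.* By Proposition 4.1 the fixed locus $\mathcal H^G$ is smooth at $[Z]$, and its tangent space maps onto $H^0(N)^G$. Choose a disc in $\mathcal H^G$ whose tangent vector maps to a section $s$ with smooth zero divisor. Along $A$ the family has local equations $xy=t\sigma$ with $\sigma|_A=s$. Lemma 4.2 applies. ∎

**Proposition 4.4.** *Let $Z_t$ be a smooth small deformation of $Z$, with $n\ge2$. Then $Z_t$ is simply connected, and*
$$\operatorname{Pic}Z_t=\mathbf ZH,\qquad H^3=2n,\qquad c_2\cdot H=8n,\qquad h^{2,1}=n^2+1 .$$
*Its Brauer group, which is the torsion of $H^3(Z_t,\mathbf Z)$, is $\mathbf Z/c$.*

*Proof.* The Hilbert polynomial in Proposition 2.3 gives $H^3$ and $c_2\cdot H$. The relative cotangent sheaf of the family is flat over $\Delta$, because (3) is exact on every fibre. By Lemma 2.4 and semicontinuity $h^{1,1}=1$. Since $\chi(\Omega_{Z_t})=n^2$, we get $h^{2,1}=n^2+1$.

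As $\mathcal H$ is smooth at $[Z]$, the smooth 3-folds near $Z$ form a connected family. For the topology we may therefore use the smoothing of Proposition 4.3. Let $C$ be the zero divisor of $s$. By the Morse lemma with parameters, the total space has the local equation $xy=t$ along $A\setminus C$, and $xy=tz$ along $C$. Blowing up $V_2$ resolves it. The new special fibre is $Z'=V_1\cup_AV_2'$, where $V_2'$ is the blowup of $V_2$ along $C$. Let $D\subset V_2'$ be the exceptional divisor.

Now $Z_t$ is obtained by removing tubular neighbourhoods of $A$ from $V_1$ and $V_2'$ and gluing along the boundary circle bundle [Cl]. The circle is contractible on the side of $V_2'$, since a ruling of $D$ meets $A$ transversally in one point. By van Kampen's theorem
$$\pi_1(Z_t)=\pi_1(B_1)*_{\pi_1(A)}\pi_1(B_2).$$
This group is trivial, because $A=B_1\times B_2$.

Collapsing the circles gives a map $Z_t\to Z'$. Its Leray sequence with integer coefficients is
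$$H^0(A)\xrightarrow{\gamma_0}H^2(Z')\to H^2(Z_t)\to H^1(A)\xrightarrow{\gamma_1}H^3(Z')\to H^3(Z_t)\to H^2(A).$$
After restriction to $V_2'$ the maps $\gamma_q$ are, up to sign, the Gysin maps of $A\subset V_2'$. Composing $\gamma_1$ with the projection of $H^3(V_2')$ to its summand $H^1(C)$ thus gives the restriction $H^1(A)\to H^1(C)$, up to sign. This is split injective by the Lefschetz theorem, and hence so is $\gamma_1$. It follows that $H^2(Z_t)=\operatorname{coker}\gamma_0$, and that $H^3(Z_t)$ and $H^3(Z')$ have the same torsion.

By Mayer-Vietoris, $H^2(Z')$ consists of the pairs $(aH+bf_1,\ a'H+b'f_2+eD)$ which agree on $A$. Those with $e=0$ are the multiples of $H$, and $\gamma_0(1)$ has $e=\pm1$. So $H^2(Z_t)=\mathbf ZH$.

Finally, $H^3(V_1)$ and $H^3(V_2')$ are torsion free, and $C\equiv6L-nE_1-nE_2$. So the torsion of $H^3(Z')$ is that of $H^2(A)/\langle L,E_1,E_2\rangle$, which is $\mathbf Z/c$. ∎

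## 5. Heisenberg symmetry and nodal Calabi-Yau 3-folds

The only $K$-invariant section of $N$, up to scalars, is $s_1s_2$, and its zero divisor has $n^2$ nodes. To see that these nodes survive, we deform $A$ together with $Z$. In this section $n=1$ is allowed. Let $\mathcal I$ be the ideal of $A$ in $Z$.

**Lemma 5.1.** $H^1(Z,\mathcal N\otimes\mathcal I)^K=0$.

*Proof.* We have $\mathcal I=\mathcal O_{V_1}(-A)\oplus\mathcal O_{V_2}(-A)\cong\omega_{V_1}\oplus\omega_{V_2}$. The isomorphism is equivariant, since the residue of a generator of $\omega_{V_i}(A)$ is a translation invariant form on $A$. By Serre duality and symmetry it suffices to show that $H^2(\mathcal N^*|_{V_1})^K=0$.

The sequence (3) remains exact on $V_1$, because its first map is generically injective there. By the Euler sequence and Kodaira vanishing, $H^1(\Omega_P|_{V_1})=\mathbf C$ and $H^2(\Omega_P|_{V_1})\cong H^1(\mathcal O_{V_1})$. The latter space maps to $H^2(\Omega_{V_1})$ by cup product with an ample class, hence injectively. So it also injects into $H^2(\Omega_Z|_{V_1})$, and
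$$H^2(\mathcal N^*|_{V_1})=H^1(\Omega_Z|_{V_1})/\mathbf C\,c_1(H).$$

Locally $\Omega_Z|_{V_1}=\Omega_{V_1}\oplus\mathcal O_A\,dy$. This gives an exact sequence
$$0\to N_2^{-1}\to\Omega_Z|_{V_1}\to\Omega_{V_1}\to0 .$$
Restriction of forms maps it to (1), with the identity on $N_2^{-1}$. Its connecting maps are therefore the $\delta^q$. By Lemma 3.1 (ii), the space $H^1(\Omega_Z|_{V_1})^K$ injects into $\ker\delta^1$, which is a proper subspace of $H^1(\Omega_{V_1})\cong\mathbf C^2$. So it is spanned by $c_1(H)$. ∎

Let $\mathcal F$ be the scheme of $K$-invariant pairs $A'\subset Z'$ of subschemes of $P$.

**Lemma 5.2.** *The scheme $\mathcal F$ is smooth at $(A,Z)$, and every small deformation of $(A,L)$ occurs as a surface $A'$.*

*Proof.* Deformations of polarized abelian surfaces are unobstructed, and $H^1(\mathcal O_A(1))=0$. So $\mathcal H$, and with it $\mathcal H^K$, is smooth at $[A]$. The action of the Heisenberg group extends to any deformation of $(A,L)$, and by averaging the embedding in $P$ extends equivariantly. It thus suffices to show that the map $\mathcal F\to\mathcal H^K$, $(A',Z')\mapsto A'$, is smooth at $(A,Z)$.

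Let $R'\to R$ be a surjection of Artin local $\mathbf C$-algebras with one-dimensional kernel. Let $A_R\subset Z_R$ be an invariant deformation of the pair, and let $A_{R'}$ be an invariant lifting of $A_R$. Locally $Z_R$ is defined by a regular sequence in the ideal of $A_R$. Lifting this sequence to the ideal of $A_{R'}$ gives a local flat lifting of $Z_R$ which contains $A_{R'}$.

Such liftings form a $K$-equivariant torsor under $\mathcal N\otimes\mathcal I$. Its class is invariant, so it vanishes by Lemma 5.1. The global liftings therefore form a nonempty affine space, on which the finite group $K$ has a fixed point. ∎

**Proposition 5.3.** *There is a $K$-equivariant deformation $A_t\subset Z_t$ of $A\subset Z$ such that, for $t\ne0$, the 3-fold $Z_t$ is irreducible and its singularities are $n^2$ nodes. On a projective small resolution of $Z_t$, the system $|A_t|$ is a base point free pencil whose general member is a $(1,n)$-polarized abelian surface. The exceptional curves are sections of this pencil.*

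*Proof.* We have $\mathcal Hom(\mathcal I,\mathcal O_A)=N_1\oplus N_2$. The invariant section $(s_1,s_2)$ defines a first order deformation of $A$ inside the fixed 3-fold $Z$. By Lemma 5.2 it is tangent to a disc in $\mathcal F$. Near a point of $A$ the resulting families are
$$Z_t:\ xy=t^2\rho,\qquad\qquad A_t:\ x=tu,\quad y=tv .$$
Here $u$ and $v$ are functions of $z,w,t$ which represent $s_1$ and $s_2$ at $t=0$.

Since $A_t\subset Z_t$, we can write $\rho=uv+(x-tu)\alpha+(y-tv)\beta$. Put
$$x'=x-t^2\beta,\qquad y'=y-t^2\alpha,\qquad u'=u-t\beta,\qquad v'=v-t\alpha .$$
The equations become
$$Z_t:\ x'y'=t^2u'v',\qquad\qquad A_t:\ x'=tu',\quad y'=tv'.\tag{4}$$
Away from $C_1\cap C_2$ the fibres with $t\ne0$ are smooth, by Lemma 4.2. At each of the $n^2$ points of $C_1\cap C_2$ the functions $x',y',u',v',t$ are coordinates. So $Z_t$ has exactly one node there, and $A_t$ is a plane through it. In particular $Z_t$ is normal and connected, hence irreducible.

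At each node choose the small resolution in which the strict transform of this plane is isomorphic to the plane. The strict transform then meets the exceptional curve transversally in one point. The resulting manifold $\hat Z_t$ has trivial canonical bundle and $H^1(\mathcal O)=0$. By adjunction $A_t$ has trivial normal bundle, and the sequence
$$0\to\mathcal O\to\mathcal O(A_t)\to\mathcal O_{A_t}\to0$$
shows that $|A_t|$ is a base point free pencil (cf. [GP, Lemma 1.2]). Its general member is a deformation of $A_t$, polarized by $H$, and the exceptional curves are sections. The map $\hat Z_t\to Z_t\times\mathbf P^1$ is finite, so $\hat Z_t$ is projective. ∎

**Proposition 5.4.** *Every $K$-invariant small deformation of $Z$ in $P$ is singular, and the general one has the properties of $Z_t$ in Proposition 5.3. The general $(1,n)$-polarized abelian surface lies on such a 3-fold.*

*Proof.* Let $\mathcal F_0$ and $\mathcal H_0$ be the unique components of $\mathcal F$ and $\mathcal H^K$ through $(A,Z)$ and $[Z]$. Near a node, the pair (4) has the form
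$$\{\xi_1=\xi_2=0\}\subset\{\xi_1\xi_3+\xi_2\xi_4=0\}$$
in suitable coordinates. This form persists under small deformations of the pair. So the conclusions of Proposition 5.3 hold on a Euclidean open subset of $\mathcal F_0$, and hence at its general point. Together with Lemma 5.2 this proves the last assertion. As being singular is a closed condition, it remains to show that $\mathcal F_0\to\mathcal H_0$ is dominant.

Let $W$ be the kernel of $H^0(\mathcal N)^K\to H^0(N)^K\cong\mathbf C$. A first order deformation in $W$ is locally trivial, so its singular locus is an invariant flat deformation of $A$. Hence the image of the differential of $\mathcal F_0\to\mathcal H_0$ at $(A,Z)$ contains the hyperplane $W$.

Suppose that the map is not dominant. Then it has constant corank 1 near $(A,Z)$, and locally its image is a smooth hypersurface with tangent space $W$. The curve $t\mapsto[Z_t]$ of Proposition 5.3 lies in this hypersurface, and its first derivative at $0$ vanishes. So its second derivative lies in $W$. But by (4) the second derivative maps to a nonzero multiple of $s_1s_2$, a contradiction. ∎

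## 6. Elliptic scrolls in $\mathbf P^{n-1}$ and their equations

In this section $L$ is very ample, so $5\le n\le8$. The class $L-E_i$ has square $2n-6>0$ and is ample. Hence $H^1(\mathcal E_i(-b))=0$ for all $b\in B_i$, and $\mathcal E_i$ is globally generated. By Proposition 2.3, $|H|$ defines a finite morphism
$$\varphi:Z\to\mathbf P^{n-1}$$
which extends the embedding of $A$. It maps $V_i$ onto the scroll $X_i$, so its image is $Y$.

**Lemma 6.1.** *For $n=5$ the map $\varphi$ is birational onto the union of two distinct quintics. For $n=6$ it is an embedding over the complement of six disjoint lines, which do not meet $A$. For $n=7,8$ it is an embedding.*

*Proof.* Let $n=5$. Since $H^3=5$ on $V_i$ and $X_i$ spans $\mathbf P^4$, the map $V_i\to X_i$ is birational. Suppose that $X_1=X_2$. Then a general plane of the first ruling has a rational map to $B_2$, which must be constant. So this plane belongs to both rulings. It contains a translate of $E_1$ and a translate of $E_2$, and by Bezout these meet in a scheme of length 9. This contradicts $E_1\cdot E_2=1$.

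Let $n\ge6$. Take a plane from each ruling. Their cubics meet in a point $a\in A$. The class $L-E_1-E_2$ has square $2(n-5)$ and is ample. So exactly $n-5$ independent hyperplanes contain both cubics. The two planes therefore span a $\mathbf P^4$ and meet only in $a$.

It follows that $X_1\cap X_2=A$ as sets, and that $\varphi^{-1}(a)=\{a\}$ for $a\in A$. The 4-dimensional Zariski tangent space of $Z$ at $a$ is spanned by the tangent spaces of the two planes, so $d\varphi$ is injective at $a$. Thus $\varphi$ is an embedding over a neighbourhood of $A$, and it remains to study each $V_i$ separately.

For $n\ge7$ the class $L-2E_i$ is ample. Hence $H^1(\mathcal E_i(-b-b'))=0$ for all $b,b'\in B_i$, and $H$ is very ample on $V_i$.

For $n=6$ we recover [HR, Proposition 3.1] as follows. The class $L-2E_i$ has square 0, degree 3 on $E_i$ and degree 1 on $E_j$. So it is the class of an elliptic curve $\Gamma$ which has degree 3 over $B_i$. For $\mathcal L\in\operatorname{Pic}^2B_i$, the bundle $\mathcal E_i\otimes\mathcal L^{-1}$ has a section if and only if $L\otimes p_i^*\mathcal L^{-1}$ is trivial on $\Gamma$. This happens for exactly three bundles $\mathcal L_0,\mathcal L_1,\mathcal L_2$. For any other $\mathcal L$ the twist has no cohomology, so $\mathcal E_i$ is semistable of slope 2. It contains three pairwise non-isomorphic line bundles of degree 2, and therefore
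$$\mathcal E_i=\mathcal L_0\oplus\mathcal L_1\oplus\mathcal L_2 .$$

The $\mathcal L_k$ define double covers $g_k$ of three lines which span $\mathbf P^5$. In affine charts $\varphi$ is given by
$$(b,y,z)\mapsto\bigl(g_0(b),\ y,\ z,\ y\,g_1(b),\ z\,g_2(b)\bigr).\tag{5}$$
Any two of the $g_k$ embed $B_i$ in $\mathbf P^1\times\mathbf P^1$. So $V_i\to X_i$ fails to be an embedding precisely over the three lines. These lines miss $A$, and hence they miss the other scroll. ∎

The next lemma is the holomorphic form of a result of Whitney [Wh].

**Lemma 6.2.** *Let $n=6$. Over a point of one of the six lines, every deformation of the map $\varphi$ is trivial in suitable local coordinates on the source and the target.*

*Proof.* We use (5). Over a point which is not a branch point of $g_0$ there are two smooth branches. They are transversal, since $g_1$ and $g_2$ both separate the two preimages. Transversal branches remain transversal and can be made into coordinate subspaces.

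At a ramification point we may assume that $g_0=b^2$, and we have $g_1'(0)\ne0$ and $g_2'(0)\ne0$. Take the second and third components of the deformed map as the source coordinates $y,z$. By the Morse lemma with parameters and a change of coordinates on the target, the first component becomes $b^2$.

The last two components have the form $\alpha_k+b\beta_k$, where $\alpha_k$ and $\beta_k$ are functions of $b^2,y,z,t$. We remove the $\alpha_k$ by a change of coordinates on the target. At $t=0$ the functions $\beta_1$ and $\beta_2$ are unit multiples of $y$ and $z$. So we may use them in place of $y,z$ on both source and target. The map is now $(b^2,y,z,by,bz)$, which does not depend on $t$. ∎

Let $Z_t$ be any deformation of $Z$. The sections of $H$ extend, so $\varphi$ extends to finite morphisms $\varphi_t:Z_t\to\mathbf P^{n-1}$. Put $Y_t=\varphi_t(Z_t)$.

**Proposition 6.3.** *The 3-fold $Y$ is a degeneration of the $Y_t$, and $Z_t\to Y_t$ is birational. For $n=7,8$ this map is an isomorphism. For $n=6$ it is an isomorphism outside six disjoint lines, along which $Y_t$ is non-normal. If the deformation is $K$-equivariant, the $\varphi_t$ can be chosen so that $Y_t$ is invariant under the Heisenberg group of $A$.*

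*Proof.* Let $\Phi$ be the map from the total space to $\mathbf P^{n-1}\times\Delta$. By Nakayama's lemma, $\Phi$ is an embedding near every point over which $\varphi$ is one. This settles $n=7,8$.

For $n=6$ the image of $\Phi$ is locally a product along the six lines, by Lemma 6.2. So it is flat with special fibre $Y$. The double curves form a smooth deformation of six disjoint lines, and hence consist of six disjoint lines.

For $n=5$ the image of $\Phi$ is a hypersurface. Its special fibre is a generically reduced hypersurface supported on $Y$, so it equals $Y$. The nearby fibres are then reduced of degree $10=H^3$, so $\varphi_t$ is birational.

In the equivariant case $K$ preserves the unique extension of $H$. This gives a family of homomorphisms $K\to PGL(n,\mathbf C)$. As $K$ is finite, the family is constant after a suitable choice of bases of $H^0(Z_t,H)$. ∎

For $n=6$ there is a converse.

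**Proposition 6.4.** *If $n=6$, every deformation of $Y$ in $\mathbf P^5$ arises in this way from a deformation of $Z$.*

*Proof.* We show that $\mathcal T^1_Y$ vanishes along the six lines. Let $\theta:\mathcal I_Y\to\mathcal O_Y$ be a homomorphism defined near a point of one of them. Off the line, $\theta$ is a normal vector field. So it gives a section of
$$N_\varphi=\operatorname{coker}\bigl(T_{V_i}\to\varphi^*T_{\mathbf P^5}\bigr)$$
outside a curve in $V_i$.

The sheaf $N_\varphi$ has projective dimension at most 1 and is locally free outside finitely many points of a smooth 3-fold. It is therefore reflexive, and the section extends across the curve. Lift it locally to a section $\xi$ of $\varphi^*T_{\mathbf P^5}$. By Lemma 6.2 the deformation $\varphi+t\xi$ is trivial. So modulo $T_{V_i}$, the field $\xi$ is the pullback of a local vector field on $\mathbf P^5$. Since $Y$ is reduced, $\theta$ is differentiation along this vector field.

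A germ with $\mathcal T^1=0$ has only trivial deformations. So a deformation of $Y$ is locally a product along the six lines. Normalizing it near these lines, and leaving it unchanged elsewhere, gives the required deformation of $Z$. ∎

We turn to the equations in degrees 14 and 16. The Heisenberg group is used here as it is for abelian surfaces in [MS].

**Proposition 6.5.** *For $n=7$ the ideal of $Y$ is generated by the $6\times6$ Pfaffians of a skew $7\times7$ matrix of linear forms. For $n=8$ it is generated by four quadrics. The same holds for all small deformations $Y_t$.*

*Proof.* Let $S$ be the coordinate ring of $\mathbf P^{n-1}$, let $I$ be the ideal of $Y$, and put $R=\bigoplus_kH^0(Y,kH)$. By Proposition 2.3 and Serre duality, $R$ is a Cohen-Macaulay $S$-module of codimension $r=n-4$, and $\operatorname{Ext}^r_S(R,S(-n))\cong R$. So its graded Betti numbers satisfy
$$\beta_{i,j}=\beta_{r-i,\,n-j}.\tag{6}$$

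The Heisenberg group has two generators whose commutator is a primitive $n$-th root of unity. Taking determinants, we see that a representation on which the centre acts with weight $j$ has dimension divisible by $n/\gcd(n,j)$.

We have $\dim I_2\ge\binom{n+1}2-4n$, which is 0 for $n=7$ and 4 for $n=8$. On the other hand $X_1$ is irreducible and nondegenerate of degree $n$. So the quadrics through $X_1$ restrict injectively to a general $\mathbf P^{n-4}$. This space meets $X_1$ in $n\le2(n-4)+1$ points in linearly general position, and these impose independent conditions on quadrics. Hence $\dim I_2\le\binom{n-2}2-n$, which is 3 or 7. By divisibility $\dim I_2$ is 0 for $n=7$ and 4 for $n=8$. In both cases $S_2\to R_2$ is onto.

For $n=8$ the number of linear syzygies among the four quadrics is divisible by 8. It is at most $\binom42=6$, as one sees by passing to the four initial monomials. So there are none.

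Thus $\beta_{0,1}=\beta_{0,2}=\beta_{2,3}=0$. By minimality of the resolution, $\beta_{i,j}=0$ whenever $i\ge2$ and $j\le i+1$. Now (6) gives $\beta_{0,j}=0$ for $j\ge3$ and $\beta_{1,j}=0$ for $j\ge4$. So $R=S/I$ is Gorenstein, and $I$ is generated by quadrics and cubics.

The number $\dim I_3=\binom{n+2}3-11n$ is 7 or 32. For $n=8$ the four quadrics generate all 32 cubics. For $n=7$ the resolution is
$$0\to S(-7)\to S(-4)^7\to S(-3)^7\to S .$$
By the structure theorem for Gorenstein ideals of codimension 3 [BE], the middle matrix can be chosen skew, with the cubics as its Pfaffians.

Surjectivity of $S_2\to R_2$ and the absence of linear syzygies are open conditions. So the last two paragraphs apply to $Y_t$ as well. ∎

## 7. Conclusion

We first treat $n=9$. Here $L\equiv3E_1+3E_2$, so $A$ is the product of two plane cubics $\{F_1=0\}$ and $\{F_2=0\}$, and
$$Z=Y=\{F_1F_2=0\}\subset\mathbf P^2\times\mathbf P^2\subset\mathbf P^8 .$$
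This deforms to smooth divisors of type $(3,3)$. They are simply connected and have Hodge numbers $(2,83)$.

Write $F_i$ in Hesse form, and let $F_i'$ be its Hessian. These four cubics are Heisenberg invariant, and $F_i'$ meets $F_i$ transversally. The families
$$F_1F_2=t^2F_1'F_2',\qquad\qquad F_1=tF_1',\quad F_2=tF_2'$$
have the form (4). The rest of the proof of Proposition 5.3 gives 81 nodes and a pencil of $(3,3)$-polarized abelian surfaces.

**Theorem 7.1.** *Let $A\subset\mathbf P^{n-1}$ be any linearly normal abelian surface with two plane cubic curve fibrations, and let $Y=X_1\cup X_2$.*

*(i) $Y$ is a degeneration of irreducible 3-folds $Y_t$ of degree $d=2n$ whose normalizations are smooth simply connected Calabi-Yau 3-folds, as in Table 1. For $d\le16$ the hyperplane class generates the Picard group of the normalization.*

*(ii) $Y$ is also a degeneration of irreducible Heisenberg invariant 3-folds whose normalizations are Calabi-Yau 3-folds with $n^2$ nodes and no other singularities. They contain a pencil of abelian surfaces with the polarization type of $A$, one of which specializes to $A$.*

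*(iii) If $d=12$, every small deformation of $Y$ in $\mathbf P^5$ is non-normal along six disjoint lines. If it has no other singularities, its normalization is as in (i).*

*Proof.* By Lemma 2.1 we have $A=E_1\times E_2$ and $5\le n\le9$. By the discussion above we may assume $n\le8$.

For (i), apply Proposition 6.3 to the smoothing of Proposition 4.3. The map $Z_t\to Y_t$ is finite and birational, so it is the normalization. The description of $Y_t$ and the invariants follow from Propositions 6.3, 6.5 and 4.4. For $n=5$ the hypersurface $Y_t$ is not normal, since its dualizing sheaf is $\mathcal O(5)$.

For (ii), apply Proposition 6.3 to the family of Proposition 5.3. Again $Z_t$ is the normalization of $Y_t$. Since $\varphi$ embeds $A$, the map $\varphi_t$ embeds $A_t$, and hence the general member of the pencil.

Part (iii) follows from Propositions 6.4, 6.3 and 4.4. ∎

Now let $L$ be any ample line bundle on $E_1\times E_2$ with $L\cdot E_i=3$ and $L^2=2n$.

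**Theorem 7.2.** *The 3-fold $Z$ has a smoothing if and only if $n\ge2$. For $2\le n\le8$ its smoothings are simply connected Calabi-Yau 3-folds with*
$$\operatorname{Pic}=\mathbf ZH,\qquad H^3=2n,\qquad c_2\cdot H=8n,\qquad h^{2,1}=n^2+1.$$

*Proof.* For $2\le n\le8$ this is Propositions 4.3 and 4.4, and $n=9$ was treated above. For $n=1$ the group $K$ is trivial, so every small deformation of $Z$ is singular by Proposition 5.4. ∎

**Remark 7.3.** Let $n\le8$ and let $G$ be as in Lemma 3.2. Then $G$ acts freely on $B_1$ and $B_2$, hence on $Z$ and on the smoothing $Z_t$ of Proposition 4.3, and it preserves the 3-form. So $Z_t/G$ is a smooth Calabi-Yau 3-fold with fundamental group $G$, with $h^{1,1}=1$ and with Euler number $-2n^2/|G|$.

For $n=3$ the group $K\cap E_i$ lies in the 3-torsion of the kernel of an isogeny of degree 6, so its order is at most 3. Hence at least two of the four subgroups of order 3 in $K$ are allowed. They give Calabi-Yau 3-folds with fundamental group $\mathbf Z/3$ and Euler number $-6$.

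## References

[BE] Buchsbaum, D., Eisenbud, D., Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3. Amer. J. Math. 99 (1977), 447–485.

[BL] Birkenhake, C., Lange, H., Complex Abelian Varieties. Second edition, Springer-Verlag (2004).

[Cl] Clemens, C. H., Degeneration of Kähler manifolds. Duke Math. J. 44 (1977), 215–290.

[FFR] Felten, S., Filip, M., Ruddat, H., Smoothing toroidal crossing spaces. Forum Math. Pi 9 (2021), e7.

[Fr] Friedman, R., Global smoothings of varieties with normal crossings. Ann. of Math. 118 (1983), 75–114.

[GP] Gross, M., Popescu, S., Calabi-Yau threefolds and moduli of abelian surfaces I. Compositio Math. 127 (2001), 169–228.

[HR] Hulek, K., Ranestad, K., Abelian surfaces with two plane cubic curve fibrations and Calabi-Yau threefolds. arXiv:math/9810120.

[HT] Hosono, S., Takagi, H., Double quintic symmetroids, Reye congruences, and their derived equivalence. J. Differential Geom. 104 (2016), 443–497.

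[KN] Kawamata, Y., Namikawa, Y., Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi-Yau varieties. Invent. Math. 118 (1994), 395–409.

[Le] Lee, N.-H., Calabi-Yau construction by smoothing normal crossing varieties. arXiv:math/0604596.

[MR] Melliez, F., Ranestad, K., Degenerations of (1,7)-polarized abelian surfaces. Math. Scand. 97 (2005), 161–187.

[MS] Manolache, N., Schreyer, F.-O., Moduli of (1,7)-polarized abelian surfaces via syzygies. Math. Nachr. 226 (2001), 177–203.

[Sc] Schoen, C., On fiber products of rational elliptic surfaces with section. Math. Z. 197 (1988), 177–199.

[SO] A Calabi-Yau threefold with a smooth effective SO(3) action. Preprint, arXiv:2612.43211.

[Wh] Whitney, H., The singularities of a smooth $n$-manifold in $(2n-1)$-space. Ann. of Math. 45 (1944), 247–293.

[Za] Zahariuc, A., Reducible Calabi-Yau threefolds with countably many rational curves. arXiv:1802.00108.
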